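\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ne}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\Kco}{\mathcal K^{\mathrm{co}}}
\newcommand{\Ret}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BGK}{BGK}
\DeclareMathOperator{\WBGK}{WBGK}
\DeclareMathOperator{\WKL}{WKL}
\DeclareMathOperator{\Proj}{Proj}

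\title{Fixed Point Sets of Computable Nonexpansive Mappings\\ beyond Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neumann proved that, on a bounded convex domain in a computable Hilbert space, one can compute negative information in the weak topology on the fixed point set of a nonexpansive mapping, and that from such information on a nonempty closed convex set one can compute a mapping with that fixed point set. We determine the exact range of both halves of this theorem among uniformly convex spaces. The first holds if and only if the domain satisfies an effective form of Opial's condition. It is true in every $\ell^p$, $1<p<\infty$, and false in $L^p$ for $p\ne2$. The second holds if and only if the domain is Hilbertian or has dimension at most two, which settles Neumann's conjectures. We then replace convex sets by nonexpansive retracts and prove both halves in every finite dimension for norms that are $2$-uniformly convex and $2$-uniformly smooth. Uniform convexity and smoothness alone do not suffice: for each computable $p\neq2$, a compact domain in $\ell^p$ has a co-r.e.\ nonexpansive retract which is not the fixed point set of any computable nonexpansive mapping.
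\end{abstract}

\section{Introduction}

A mapping $f$ on a subset $K$ of a Banach space is \emph{nonexpansive} if $\norm{f(x)-f(y)}\le\norm{x-y}$ for all $x,y\in K$. We write $\Ne(K)$ for the set of nonexpansive self-maps of $K$. A set $A\subseteq K$ is a \emph{nonexpansive retract} of $K$ if some nonexpansive $R\colon K\to A$ is the identity on $A$. Every such set is a fixed point set, and in uniformly convex spaces there are no others.

\begin{theorem}[Browder, G\"ohde, Kirk, Bruck \cite{Browder,Goehde,Kirk,Bruck}]\label{thm:classical}
Let $K$ be a nonempty, bounded, closed, convex subset of a uniformly convex Banach space, and let $f\in\Ne(K)$. Then $\Fix(f)$ is nonempty, convex, and a nonexpansive retract of $K$.
\end{theorem}

In Hilbert space, every nonempty closed convex subset of $K$ is a nonexpansive retract. The main theorem of Neumann \cite{N} makes the resulting description of fixed point sets effective. In its statement, a \emph{domain} is a nonempty, bounded, convex, weakly co-semi-decidable and computably overt set, and $\Kco(K_w)$ is the space of closed convex subsets of $K$, given by negative information in the weak topology.

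\begin{theorem}[{Neumann \cite[Theorem 5.1]{N}}]\label{thm:N}
Let $K$ be a domain in a computable Hilbert space.
\begin{enumerate}
\item The mapping $\Fix\colon\Ne(K)\to\Kco(K_w)\setminus\{\emptyset\}$ is computable.
\item The multimapping $\Fix^{-1}\colon\Kco(K_w)\setminus\{\emptyset\}\rightrightarrows\Ne(K)$ is total and computable.
\end{enumerate}
\end{theorem}

This identifies the Weihrauch degree of the Browder--G\"ohde--Kirk theorem with convex choice, a principle studied in \cite{LRP,KP}. Neumann also proved (ii) in smooth, uniformly convex planes when the boundary of $K$ contains no segment. He conjectured that the condition on the boundary is unnecessary \cite[Conjecture 6.1]{N}, and suggested that Theorem \ref{thm:N} characterises Hilbert space from dimension three onwards. The later survey \cite{BGP} records the Hilbert space result, and we know of no subsequent extension.

In this paper we first find the exact range of each half of Theorem \ref{thm:N}. Part (i) holds precisely for the domains that satisfy an effective version of Opial's condition (Theorem \ref{thm:opial}). These include all domains in $\ell^p$. On the unit ball of $L^p$, $p\ne2$, part (i) fails even for a single computable mapping. Part (ii) holds precisely when $\dim K\le2$ or the norm is Hilbertian on the span of $K-K$ (Theorem \ref{thm:convex}). This proves Neumann's conjecture, without smoothness, and confirms the characterisation he suggested.

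The obstruction to (ii) in higher dimensions is that some convex sets are not retracts. In view of Theorem \ref{thm:classical}, one should therefore ask whether Theorem \ref{thm:N} holds with nonexpansive retracts in place of convex sets. Our main positive result, Theorem \ref{thm:retract}, says that it does in every finite dimension, provided that the norm is $2$-uniformly convex and $2$-uniformly smooth. Such norms are dense among all norms on $\R^n$. The proof cannot use retractions onto half spaces, which need not exist, and rests instead on a dimension-free stability property of fixed point sets. Finally, we show that the statement for retracts is false in $\ell^p$ for $p\ne2$, even on compact domains (Theorem \ref{thm:lp}).

\section{Preliminaries}

We follow the notation and terminology of \cite{N}. Nothing in this section is new.

Throughout, $E$ is a real, uniformly convex computable Banach space whose dual $E'$ is a computable Banach space with computable pairing $(x,x')$. These are the assumptions under which the weak representation is used in \cite[Section 4]{N}. They cover all finite dimensional strictly convex computable spaces, as well as $\ell^p$ and $L^p=L^p[0,1]$. The exponent $p\in(1,\infty)$ of these spaces is always computable. A name of $x$ in $E_w$ allows us to evaluate $x'\mapsto(x,x')$. A name of a compact set in $\K(X)$ allows us to semi-decide its inclusion in a given open set.

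The letter $K$ denotes a domain in $E$, and $K_w$ is the same set with the weak representation. We fix a computable norm-dense sequence $(z_i)_i$ in $K$. Let $E_K$ be the closed linear span of $K-K$ and put $\dim K=\dim E_K$. If $(x_n')_n$ lists the rational points of $E'$, then
\[
d_w(x,y)=\sum_n2^{-n}\min\{1,|(x-y,x'_n)|\}
\]
is a metric for the weak topology of $K$, computable on $K_w\times K_w$. A name of $f\in\Ne(K)$ is computably equivalent to a double sequence of rational points $w_{i,n}$ with $\norm{f(z_i)-w_{i,n}}\le2^{-n}$.

\begin{fact}\label{fact:comp}\hfill
\begin{enumerate}
\item The space $K_w$ is computably compact. Names of its closed subsets as closed sets and as compact sets can be computed from each other \cite[Theorem 4.4, Proposition 2.8]{N}.
\item An element of $\Kco(K_w)$ can equivalently be named by a list of all rational half spaces that contain it in their interior \cite[Theorem 4.11]{N}.
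\item If $K$ is computably compact in norm, its weak and norm representations are equivalent \cite[Proposition 4.13]{N}.
\item In a complete computable metric space, a dense sequence in a nonempty closed set can be computed from a list of the rational open balls that meet it \cite[Proposition 2.13]{N}.
\end{enumerate}
\end{fact}

A finite dimensional domain is computably compact, because finitely many rational functionals provide coordinates on it. Conversely, every nonempty, convex, computably compact and computably overt set is a domain. Recall also that a problem has a continuous realiser if and only if it is computable relative to some oracle.

We write $\bar f=\frac12(\id+f)$, and $\bar f^{\,m}$ for the $m$-th iterate of $\bar f$.

\begin{fact}\label{fact:classical}\hfill
\begin{enumerate}
\item If $f_n\colon C\to E$ are nonexpansive mappings on a convex set $C\subseteq E$ with a common fixed point, then $\sum_{n\ge0}2^{-n-1}f_n$ is nonexpansive with fixed point set $\bigcap_n\Fix(f_n)$ \cite{Bruck}.
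\item If $C\subseteq E$ is compact and convex and $f\in\Ne(C)$, then $\bar f^{\,m}$ converges pointwise to a nonexpansive retraction onto $\Fix(f)$ \cite{Kras}.
\item If a subspace of a finite dimensional normed space is a nonexpansive retract of that space, it is the range of a linear projection of norm at most one \cite{Lind}, \cite[Chapter 7]{BL}.
\item A three-dimensional real normed space in which every two-dimensional subspace is the range of a projection of norm one is Euclidean \cite{Kak}.
\end{enumerate}
\end{fact}

\section{Computability of Fixed Point Sets and Opial's Condition}

The domain $K$ satisfies \emph{Opial's condition} \cite{Opial} if
\[
\liminf_n\norm{x_n-x}<\liminf_n\norm{x_n-y}
\]
whenever a sequence $(x_n)_n$ in $K$ converges weakly to $x$ and $y\in K\setminus\{x\}$. It is known that this condition expresses the agreement of weak limits with asymptotic centres (cf.\ \cite{ST}). We use a finitary form of that agreement.

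\begin{definition}
A triple $(y,k,m)\in K\times\N\times\N$ is \emph{valid} if, for all $x\in K$,
\begin{equation}\label{eq:valid}
\bigl(\forall i\le m.\ \norm{x-y}<\norm{x-z_i}+2^{-m}\bigr)\ \Longrightarrow\ d_w(x,y)\le2^{-k}.
\end{equation}
We call $K$ \emph{effectively Opial} if from $k$ and a norm name of $y\in K$ one can compute some $m$ such that $(y,k,m)$ is valid.
\end{definition}

\begin{theorem}\label{thm:opial}
The mapping $\Fix\colon\Ne(K)\to\Kco(K_w)$ is computable if and only if $K$ is effectively Opial. It has a continuous realiser if and only if $K$ satisfies Opial's condition.
\end{theorem}

The second claim follows by relativising the first, in view of the next lemma.

\begin{lemma}
The domain $K$ satisfies Opial's condition if and only if it is effectively Opial relative to some oracle.
\end{lemma}

\begin{proof}
Assume Opial's condition, and suppose that for some $y,k$ no triple $(y,k,m)$ is valid. Choose counterexamples $x_m$ to \eqref{eq:valid}. A subsequence converges weakly to some $x\ne y$. By density of $(z_i)_i$, we have $\limsup_m(\norm{x_m-y}-\norm{x_m-z})\le0$ for every $z\in K$. Taking $z=x$ gives a contradiction.

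Next, if $(y,k+1,m)$ is valid, $\norm{y-y'}<2^{-m-1}$ and $d_w(y,y')<2^{-k-1}$, then $(y',k,m+1)$ is valid. Take as oracle the set of valid triples whose first entry is one of the $z_j$. Given $y$ and $k$, search for a valid $(z_j,k+1,m)$ with $\norm{y-z_j}<2^{-m-1}$ and $d_w(y,z_j)<2^{-k-1}$, and output $m+1$. The preceding observation shows that the output is correct. Applied to a valid triple $(y,k+2,m')$, it also shows that the search ends.

Conversely, let $(x_n)_n$, $x$ and $y$ violate Opial's condition. Pass to a subsequence along which $\norm{x_n-y}$ tends to its lower limit and $h(z)=\lim_n\norm{x_n-z}$ exists for all $z\in K$. The function $h$ is convex and continuous, so it attains its minimum on the weakly compact set $K$. Since $h(y)\le h(x)$, it has a minimiser $c\ne x$. For every $m$, almost all $x_n$ satisfy the premise of \eqref{eq:valid} at the point $c$. Hence no triple $(c,k,m)$ with $2^{-k}<d_w(x,c)$ is valid.
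\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opial}]
Suppose that $\Fix$ is computable, and let $y$ and $k$ be given. Compute a name of the constant mapping with value $y$ in which $\norm{w_{i,n}-y}\le2^{-n-1}$. Use the algorithm for $\Fix$ to verify that the fixed point set lies in $U=\{x\mid d_w(x,y)<2^{-k}\}$. Choose $m$ such that only entries with $i,n<m$ have been read. Every $f\in\Ne(K)$ with $\norm{f(z_i)-y}\le2^{-m}$ for $i\le m$ has a name with those same entries, and so satisfies $\Fix(f)\subseteq U$. If $x\ne y$ satisfies the premise of \eqref{eq:valid}, this applies to
\[
f(z)=x+\min\Bigl\{1,\frac{\norm{z-x}}{\norm{y-x}}\Bigr\}(y-x).
\]
Since $f(x)=x$, we obtain $x\in U$. Thus $(y,k,m)$ is valid.

Suppose now that $K$ is effectively Opial. We may name the points of $K$ by sequences $(z_{j_n})_n$ with $\norm{z_{j_n}-z_{j_{n+1}}}<2^{-n}$. Running the given algorithm on all eventually constant names and all $k$, we enumerate a set $S$ of valid triples $(z_j,k,m)$. As each computation reads only a finite prefix, for every $y\in K$ and every $k$ there is an $m$ such that $(z_j,k,m)\in S$ for points $z_j$ arbitrarily close to $y$.

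Fix an integer $D\ge\diam K$. Let $\mathcal H$ be the set of convex $1$-Lipschitz functions $h\colon K\to[0,D]$, coded by the sequences $(h(z_i))_i$. Evaluation is computable, and the codes form a co-semi-decidable subset of $[0,D]^\N$. So $\mathcal H$ is computably compact. We claim that $x\in\Fix(f)$ if and only if some $h\in\mathcal H$ satisfies the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $h(f(z_i))\le h(z_i)$ for all $i$;
\item for all $(z_j,k,m)\in S$, if $h(z_j)<h(z_i)+2^{-m}$ for all $i\le m$, then $d_w(x,z_j)\le2^{-k}$.
\end{enumerate}
If $f(x)=x$, take $h(z)=\norm{x-z}$. Conversely, let $h$ satisfy (a) and (b), and let $y$ be a minimiser of $h$. Given $k$, choose $m$ as above. The premise in (b) holds whenever $\norm{z_j-y}<2^{-m}$, so $d_w(x,y)\le2^{-k}$. It follows that $x$ is the only minimiser of $h$. By (a) and continuity, $f(x)$ is also a minimiser. This proves the claim.

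The failure of (a) or (b) is semi-decidable in $(f,x,h)\in\Ne(K)\times K_w\times\mathcal H$. Since $\mathcal H$ is computably compact, we can semi-decide $x\notin\Fix(f)$ from a weak name of $x$. Fact \ref{fact:comp}(i) completes the proof.
\end{proof}

In the most familiar examples, the equivalent conditions of the theorem can be checked directly.

\begin{proposition}\label{prop:examples}
Suppose that, for some $r\ge1$, the function $\Delta(x,y,z)=\norm{x-y}^r-\norm{x-z}^r$ is computable on $K_w\times K\times K$. Then $\Fix$ is computable. This applies to all computably compact domains, and to all domains in Hilbert space or in $\ell^p$.
\end{proposition}

\begin{proof}
We have $f(x)=x$ if and only if $\Delta(x,f(z_i),z_i)\le0$ for all $i$. For the backward implication, let $z_i$ approach $x$. Hence $x\notin\Fix(f)$ is semi-decidable on $K_w$.

For computably compact domains take $r=1$ and use Fact \ref{fact:comp}(iii). In Hilbert space take $r=2$, so that $\Delta$ is affine in $x$. In $\ell^p$ take $r=p$. For finitely supported $y$ and $z$, the value of $\Delta$ depends on only finitely many coordinates of $x$. Moreover $\Delta$ is Lipschitz in $(y,z)$ on bounded sets, uniformly in $x\in K$. So $\Delta$ can be computed by approximating $y$ and $z$.
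\end{proof}

Let $\BGK_K$ and $\WBGK_K$ be the problems of finding a norm name and a weak name, respectively, of a fixed point of $f\in\Ne(K)$. Whenever $\Fix$ is computable, we have $\WBGK_K\le_W\WKL$, and a unique fixed point of a computable mapping is weakly computable \cite[Theorems 2.22 and 2.10]{N}. Both conclusions fail in $L^p$. The proof uses the periodic functions with which Opial \cite{Opial} showed that $L^p$ violates his condition.

\begin{theorem}\label{thm:Lp}
Let $K$ be the unit ball of $L^p$, $p\ne2$. Then $\WBGK_K\equiv_W\lim$. There is a computable $f\in\Ne(K)$ whose fixed point set is a singleton and is not weakly co-semi-decidable.
\end{theorem}

\begin{proof}
Let $\xi$ have period one, and let it equal $1$ on $[0,\frac14)$ and $-3^{-1/(p-1)}$ on $[\frac14,1)$. Then $\int_0^1|\xi|^{p-2}\xi=0$, whereas $c=\int_0^1\xi\ne0$.

Suppose we are given an enumeration of a set $S\subseteq\N$, in which $n\in S$ appears at a stage $k_n>n$. Put $I_n=[2^{-n-1},2^{-n})$. For $n\in S$ let
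\[
\xi_n(t)=\xi(2^{k_n}t)\mathbf 1_{I_n}(t),\qquad
\ell_n(x)=\norm{\xi_n}^{-p}\int_{I_n}x\,|\xi_n|^{p-2}\xi_n .
\]
With $\tau(t)=\min\{1,\max\{0,t\}\}$, define
\[
f(x)=\sum_{n\in S}\tau\bigl(\ell_n(x)+2^{-k_n}\bigr)\,\xi_n .
\]
We have $|f(x)|\le1$ pointwise, and H\"older's inequality gives $|\ell_n(x)|\norm{\xi_n}\le\norm{x\mathbf 1_{I_n}}$. Thus $f\in\Ne(K)$. If $x$ is constant on the dyadic intervals of length $2^{-k}$, then $\ell_n(x)=0$ whenever $k_n>k$. These terms therefore contribute at most $2^{-k}$ in norm, and the others are known at stage $k$. So $f$ is computable from the enumeration.

Since $\ell_n(\xi_n)=1$, the only fixed point is $a=\sum_{n\in S}\xi_n$. The integral $\int_{I_n}a$ equals $2^{-n-1}c$ for $n\in S$ and $0$ otherwise. Hence a weak name of $a$ decides $S$. Passing from enumerations to characteristic functions is equivalent to $\lim$ (see \cite{BGP}), so $\lim\le_W\WBGK_K$. The converse reduction follows from \cite[Theorem 6.10]{N}. Finally, let $S$ be the halting set. If $\{a\}$ were weakly co-semi-decidable, then $a$ would be weakly computable by \cite[Theorem 2.10]{N}, which is impossible.
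\end{proof}

\section{Convex Sets as Fixed Point Sets}

We turn to the second half of Theorem \ref{thm:N}.

\begin{theorem}\label{thm:convex}
For a domain $K$, the following are equivalent.
\begin{enumerate}
\item Either $\dim K\le2$, or the norm of $E_K$ comes from an inner product.
\item The multimapping $\Fix^{-1}\colon\Kco(K_w)\setminus\{\emptyset\}\rightrightarrows\Ne(K)$ is total and computable.
\item Every nonempty, convex, weakly co-semi-decidable subset of $K$ is the fixed point set of some $f\in\Ne(K)$.
\end{enumerate}
If these conditions hold, then $\Fix$ is computable as well.
\end{theorem}

The underlying geometry is classical. Retractions onto convex subsets of a plane were constructed by Karlovitz \cite{Karlovitz}, and the implication from (iii) to (i) is a local form of the characterisations of Hilbert space in \cite{Kak,BruckHilbert}. For the algorithm, we follow Neumann in averaging retractions onto half planes. To dispense with smoothness, we use only directions in which the norm is differentiable.

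\begin{lemma}\label{lem:plane}
Let $\dim E=2$. From a nonempty $A\in\Kco(K_w)$ one can compute a nonexpansive $g_A\colon E\to E$ with $\Fix(g_A)=A$.
\end{lemma}

\begin{proof}
Fix computable coordinates and put $(u_1,u_2)^\perp=(-u_2,u_1)$. The sets
\[
O_n=\bigl\{u\ne0\bigm|\exists t\in\mathbb Q_{>0}.\ \norm{u+tu^\perp}+\norm{u-tu^\perp}-2\norm u<2^{-n}t\bigr\}
\]
are uniformly semi-decidable. They are dense, since they contain all points of differentiability of the norm. Choosing nested balls, starting from each rational ball in turn, we compute a dense sequence $(v_j)_j$ in $\bigcap_nO_n$.

Let $\varphi_j$ be a functional of norm one with $\varphi_j(v_j)=\norm{v_j}$. The number $\varphi_j(v_j^\perp)$ lies between the left and right difference quotients of $t\mapsto\norm{v_j+tv_j^\perp}$ at $0$, and these come arbitrarily close to each other. So $\varphi_j$ is unique and computable, uniformly in $j$. The same is then true of the norm one projection $P_jx=\varphi_j(x)v_j/\norm{v_j}$.

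For a closed half plane $H$ bounded by $a+\R v_j$, with $a$ rational, put $R_H(x)=x$ on $H$ and $R_H(x)=a+P_j(x-a)$ elsewhere. The two formulas agree on the boundary. Hence $R_H$ is computable and nonexpansive, and $\Fix(R_H)=H$. Enumerate the half planes $H_n$ of this form that contain $A$ in their interior. Their intersection is $A$, since $A$ is compact and convex and the available directions are dense. By Fact \ref{fact:classical}(i) we may take $g_A=\sum_n2^{-n-1}R_{H_n}$. The series converges effectively, because $\norm{R_{H_n}(x)}\le\norm x+2\sup_{z\in K}\norm z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
After a translation we may assume that $z_0=0$, so that $K\subseteq E_K$.

(i)$\Rightarrow$(ii). Suppose first that $\dim K=2$, and work in $E_K$. Apply Fact \ref{fact:classical}(ii) to $g_K$ on closed balls centred at $0$. It shows that the iterates of $\bar g_K$ converge to a nonexpansive retraction $P\colon E_K\to K$. Once an iterate of $x$ is within $\eps$ of a point of $K$, it is within $2\eps$ of $P(x)$. Hence $P$ is computable. Given $A$, put
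\[
f=P\circ\bar g_A|_K .
\]
This mapping belongs to $\Ne(K)$ and fixes every point of $A$. If $f(x)=x$ and $a\in A$, then
\begin{equation}\label{eq:strict}
\norm{x-a}\le\bigl\lVert\tfrac12(x-a)+\tfrac12(g_A(x)-a)\bigr\rVert
\quad\text{and}\quad\norm{g_A(x)-a}\le\norm{x-a}.
\end{equation}
Strict convexity gives $g_A(x)=x$. Thus $\Fix(f)=A$. The mapping $\Fix$ is computable by Proposition \ref{prop:examples}.

In all remaining cases $H=E_K$ is a computable Hilbert space. Given a unit vector $u\in H$ and $\delta>0$, search for a rational $x'\in E'$ with $\norm{x'}<1$ and $(u,x')>1-\delta$. The restriction of $x'$ to $H$ is represented by a vector within $\sqrt{2\delta}$ of $u$. As $K$ is bounded, we can therefore compute $\langle x,u\rangle$ from a name of $x$ in $K_w$. In other words, the inclusion $K_w\to H_w$ is computable. It carries names of compact sets to names of compact sets. So $K$ is a domain in $H$, and Theorem \ref{thm:N}(ii) gives (ii). Proposition \ref{prop:examples} applies with $r=2$.

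(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $\dim K\ge3$, and let $Z$ be the rational span of the $z_i$. By density and the parallelogram law, it suffices to show that every three-dimensional subspace $F$ spanned by elements of $Z$ is Euclidean. Choose $m$ with $F\subseteq\operatorname{span}\{z_0,\dots,z_m\}$. Translate $K$ so that the barycentre of these points becomes the origin. Then $K$ contains a neighbourhood of $0$ in $F$.

Let $G\subseteq F$ be a plane spanned by elements of $Z$. Let $A\subseteq G\cap K$ be a nondegenerate parallelogram centred at $0$ with vertices in $Z$. By (iii) and Theorem \ref{thm:classical} there is a nonexpansive retraction $R\colon K\to A$. A subsequence of the mappings $x\mapsto nR(x/n)$ converges locally uniformly on $F$ to a nonexpansive retraction onto $G$. By Fact \ref{fact:classical}(iii), $G$ is the range of a projection of norm one on $F$. Taking limits of projections, we obtain the same for every plane in $F$. Fact \ref{fact:classical}(iv) now applies.
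\end{proof}

The argument in \eqref{eq:strict} also proves the auxiliary Conjecture 6.5 of \cite{N}. It asserts that $\Fix(P\circ g)=\Fix(g)$ when $g\colon K\to E$ is nonexpansive with a fixed point and $P\colon E\to K$ is a sunny nonexpansive retraction. Indeed, for sunny $P$, the equation $P(g(x))=x$ implies $P(\bar g(x))=x$.

\section{Characterisation of the Fixed Point Sets of Computable Nonexpansive Mappings for Elliptic Norms}

Let $\Ret(K)$ be the set of nonexpansive retracts of $K$, represented as a subspace of $\Kco(K_w)$. A name thus provides only negative information on the set, and does not provide a retraction. By Theorem \ref{thm:classical}, $\Ret(K)$ is exactly the range of $\Fix$.

\begin{definition}
A norm is \emph{elliptic} with constant $L\ge1$ if $\nu(u)=\frac12\norm u^2$ is differentiable and its derivative $J$ satisfies
\begin{equation}\label{eq:elliptic}
(u-v,Ju-Jv)\ge L^{-1}\norm{u-v}^2,\qquad\norm{Ju-Jv}\le L\norm{u-v}
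\end{equation}
for all $u,v$.
\end{definition}

These are the usual conditions of $2$-uniform convexity and $2$-uniform smoothness. On $\R^n$ they hold whenever $\nu$ is $C^2$ away from the origin with positive definite Hessian, and every norm is a limit of such norms. A non-Hilbertian example, on $\R^n$ for $n\geq 2$ or on $\ell^2$, is $(\norm x_2^2+\norm x_4^2)^{1/2}$.

\begin{theorem}\label{thm:retract}
Let $K$ be a finite dimensional domain such that the norm of $E_K$ is elliptic. Then both
\[
\Fix\colon\Ne(K)\to\Ret(K)\qquad\text{and}\qquad\Fix^{-1}\colon\Ret(K)\rightrightarrows\Ne(K)
\]
are computable. In place of finite dimensionality, it suffices that $K$ be computably compact and that $\Ne(K)$ contain a computable sequence which is dense for the supremum metric. If $K$ is merely compact, both mappings have continuous realisers.
\end{theorem}

Negative information on $A$ allows us to verify that a mapping moves the points of $A$ only slightly. The main step is to show that such a mapping is close to one that fixes $A$ exactly. In Hilbert space, stability results of this kind were obtained by Kopeck\'a \cite{Kopecka}, and they were extended to metric spaces with curvature bounds in \cite{EN}. Those proofs use Kirszbraun's extension theorem, which is not available here. We use the classical Yosida approximation of $\id-f$ instead, with a parameter that depends on the point and tends to infinity near the retract.

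\begin{theorem}\label{thm:stability}
Let $C$ be a closed convex set of diameter at most one in a Banach space whose norm is elliptic with constant $L$. For $0<\eta<1$ put
\[
\eps(\eta)=\eta^4\exp\bigl(-200L^2\eta^{-3/4}\bigr).
\]
Let $A$ be a nonexpansive retract of $C$, and let $f\in\Ne(C)$ satisfy $\norm{f(a)-a}\le\eps(\eta)$ for all $a\in A$. Then there is $g\in\Ne(C)$ with $g|_A=\id$ and $\norm{g-f}_\infty\le5\eta$.
\end{theorem}

\begin{proof}
Let $R\colon C\to A$ be a nonexpansive retraction. Put
\[
\kappa=\frac{\sqrt\eta}{50L^2},\qquad\delta=\eta\exp\bigl(-\eta^{-1/4}/\kappa\bigr),
\]
so that $\eps:=\eps(\eta)=\delta^4$. For $x\in C\setminus A$ define
\[
d=\norm{x-R(x)},\qquad\mu=\min\bigl\{\eta^{-1/4},\,\kappa\log(1+d/\delta)\bigr\},\qquad\lambda=\mu^{-4}.
\]
By Banach's fixed point theorem there is a unique $y\in C$ with $(1+\lambda)y=x+\lambda f(y)$. Put $v=y-f(y)$. Then
\[
x=y+\lambda v,\qquad x-f(y)=(1+\lambda)v,\qquad g_0(x):=x-v=\frac{\lambda x+f(y)}{1+\lambda}\in C.
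\]
For $x\in A$ put $d=0$, $v=0$ and $g_0(x)=x$. We show that
\[
g=(1-\eta)g_0+\eta\bar R
\]
has the required properties. It clearly maps $C$ into $C$ and fixes $A$.

\emph{A bound on $v$.} Let $x\notin A$ and $a=R(x)$. We have $\norm{f(y)-a}\le\norm{y-a}+\eps$, so the equation for $y$ gives $\norm{y-a}\le d+\lambda\eps$. Consequently $\norm{x-f(y)}\le2d+(1+\lambda)\eps$. Since also $\norm{x-f(y)}\le1$,
\[
(1+\lambda)\norm v\le2d+\min\{1,(1+\lambda)\eps\}\le2d+(1+\lambda)^{1/4}\delta .
\]
It follows that
\begin{equation}\label{eq:v}
\norm v\le2(d+\delta)(1+\lambda)^{-3/4}\le2(d+\delta)\min\{1,\mu^3\}.
\end{equation}
In particular, $g$ is continuous at every point of $A$.

\emph{The distance from $f$.} If $d+\delta\ge\eta$, then $\lambda=\eta$. In this case $\norm{g_0(x)-f(y)}\le\eta$ and $\norm{f(y)-f(x)}\le\lambda\norm v\le\eta$. If $d+\delta<\eta$, then $\norm{g_0(x)-x}\le2\eta$ by \eqref{eq:v}, and $\norm{f(x)-x}\le2d+\eps\le2\eta$. Thus $\norm{g_0-f}_\infty\le4\eta$, and $\norm{g-f}_\infty\le5\eta$.

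\emph{Nonexpansiveness.} Let $x,x'\in C\setminus A$, and use primes for the quantities belonging to $x'$. Assume that $d\le d'$, so that $\mu\le\mu'$, and assume further that $\mu'\le2\mu$. Put $w=v-v'$ and $e=(\lambda-\lambda')v$. Then
\[
x-x'=(y-y')+\lambda'w+e .
\]
Consider the function $G(u)=\nu(u)-\nu(u-w)$. Since $y-y'-w=f(y)-f(y')$, we have $G(y-y')\ge0$. By \eqref{eq:elliptic}, the derivative of $G$ in the direction $w$ is at least $L^{-1}\norm w^2$, and $G$ is $L\norm w$-Lipschitz. Therefore
\begin{equation}\label{eq:G}
\nu(x-x')-\nu\bigl(g_0(x)-g_0(x')\bigr)=G(x-x')
\ge\frac{\lambda'}L\norm w^2-L\norm w\norm e\ge-\frac{L^3\norm e^2}{4\lambda'} .
\end{equation}
We have $\lambda-\lambda'\le4\mu^{-5}(\mu'-\mu)$ and $\mu'-\mu\le\kappa(d'-d)/(d+\delta)$. Together with \eqref{eq:v}, this gives
\begin{equation}\label{eq:e}
\frac{\norm e}{\sqrt{\lambda'}}\le8\Bigl(\frac{\mu'}\mu\Bigr)^2(d+\delta)(\mu'-\mu)\le32\kappa(d'-d).
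\end{equation}
The first inequality in \eqref{eq:elliptic} implies
\[
\nu\Bigl(\frac{u+u'}2\Bigr)\le\frac{\nu(u)+\nu(u')}2-\frac{\norm{u-u'}^2}{8L}.
\]
For $u=x-x'$ and $u'=R(x)-R(x')$ we have $\norm{u'}\le\norm u$ and $\norm{u-u'}\ge d'-d$. Hence
\begin{equation}\label{eq:R}
\nu\bigl(\bar R(x)-\bar R(x')\bigr)\le\nu(x-x')-\frac{(d'-d)^2}{8L}.
\end{equation}
By the convexity of $\nu$ and \eqref{eq:G}--\eqref{eq:R},
\[
\nu\bigl(g(x)-g(x')\bigr)\le\nu(x-x')+\Bigl(256L^3\kappa^2-\frac\eta{8L}\Bigr)(d'-d)^2\le\nu(x-x').
\]
Since $\mu$ is positive and continuous on $C\setminus A$, this shows that $g$ is locally nonexpansive there. It is therefore nonexpansive along every segment that avoids $A$. If a segment meets $A$, divide it at its first and last points in $A$. These two points are fixed by $g$, and on the two outer pieces $g$ is nonexpansive by continuity. The triangle inequality gives $g\in\Ne(C)$.
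\end{proof}

We also need a supply of mappings to test.

\begin{lemma}\label{lem:dense}
If $K$ is finite dimensional, then $\Ne(K)$ contains a computable sequence which is dense for the supremum metric.
\end{lemma}

\begin{proof}
Choose computable affine coordinates in which $K\subseteq E_K$ has $0$ as an interior point. Consider the polynomial mappings $u\colon E_K\to E_K$ with rational coefficients such that $u(K)\subseteq K^\circ$ and $\norm{Du(x)v}<1$ for all $x\in K$ and $\norm v\le1$. They restrict to elements of $\Ne(K)$. The interior $K^\circ$ is semi-decidable, being the union of the open simplices with vertices among the $z_i$. By computable compactness, we can therefore enumerate these polynomials.

Let $f\in\Ne(K)$ and $0<t<1$. The mapping $x\mapsto tf(tx)$ is defined on a neighbourhood of $K$, is $t^2$-Lipschitz, and takes values in the compact convex set $tK\subseteq K^\circ$. Convolution with a smooth probability kernel of small support preserves these properties. Every rational polynomial that is sufficiently close to the result in the $C^1$ norm on $K$ belongs to our list. Letting $t\to1$ proves density.
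\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Let $K$ be computably compact, and let $(u_j)_j$ be a computable dense sequence in $\Ne(K)$. By Lemma \ref{lem:dense}, this covers the finite dimensional case. The mapping $\Fix$ is computable by Proposition \ref{prop:examples}.

We may assume that $K\subseteq E_K$, that $\diam K\le1$, and that $L$ is an integer. With the supremum metric and the sequence $(u_j)_j$, the set $\Ne(K)$ is a complete computable metric space. Given $A\in\Ret(K)$, consider its nonempty closed subset
\[
\Ne_A=\{g\in\Ne(K)\mid g|_A=\id\}.
\]
The open ball with centre $u_i$ and radius $r$ meets $\Ne_A$ if and only if there are $j$ and a rational $\eta\in(0,1)$ with
\begin{equation}\label{eq:test}
\norm{u_j-u_i}_\infty+5\eta<r\qquad\text{and}\qquad A\subseteq\{x\in K\mid\norm{u_j(x)-x}<\eps(\eta)\}.
\end{equation}
Indeed, \eqref{eq:test} is sufficient by Theorem \ref{thm:stability}. Conversely, if $g\in\Ne_A$ lies in the ball, choose $\eta$ with $\norm{g-u_i}_\infty+6\eta<r$, and then $j$ with $\norm{u_j-g}_\infty<\eps(\eta)$.

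Condition \eqref{eq:test} is semi-decidable from a name of $A$, by Fact \ref{fact:comp}(iii). By Fact \ref{fact:comp}(iv) we can compute a dense sequence $(f_n)_n$ in $\Ne_A$. A common fixed point of the $f_n$ is fixed by every element of $\Ne_A$, including a retraction onto $A$. So $\bigcap_n\Fix(f_n)=A$. By Fact \ref{fact:classical}(i), the mapping $f=\sum_n2^{-n-1}f_n$ satisfies $\Fix(f)=A$.

If $K$ is merely compact, then $\Ne(K)$ is separable, and our assumptions hold relative to some oracle.
\end{proof}

\begin{corollary}
Let $K$ be a finite dimensional domain with elliptic norm. The fixed point sets of the computable nonexpansive self-maps of $K$ are exactly the co-semi-decidable nonexpansive retracts of $K$. Moreover, $\BGK_K$ is Weihrauch equivalent to closed choice on $K$ restricted to nonexpansive retracts.\qed
\end{corollary}

\section{Failure of the Characterisation in $\ell^p$}

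It is natural to hope that ellipticity can be weakened to uniform convexity, or at least to moduli of convexity and smoothness of some power type. The next theorem rules this out.

\begin{theorem}\label{thm:lp}
Let $p\ne2$.
\begin{enumerate}
\item There is a domain $K$ in $(\R^{12},\norm\cdot_p)$ for which $\Fix^{-1}\colon\Ret(K)\rightrightarrows\Ne(K)$ has no continuous realiser.
\item There is a computably compact domain in $\ell^p$ with a co-semi-decidable nonexpansive retract that is not the fixed point set of any computable nonexpansive self-map of the domain.
\end{enumerate}
\end{theorem}

We construct retracts $B_\eps$ which approach a subset of a retract $A$. A mapping that fixes $B_\eps$ will be forced to act near $B_\eps$ almost as a homothety in the transversal directions, with an error bound independent of $\eps$. No retraction onto $A$ behaves in this way.

Put $\psi(a,b)=\frac12(|a+b|^p+|a-b|^p)$. Let $X=\R^6\times\R^6$, with
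\[
\norm{(x,t)}^p=\sum_{i=1}^6\psi(x_i,t_i).
\]
This space is computably isometric to $(\R^{12},\norm\cdot_p)$. Convexity and Taylor's theorem give
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(a,b)\ge\max\{|a|^p,|b|^p\},\\
c_1a^{p-2}b^2\le\psi(a,b)-a^p\le c_2a^{p-2}b^2\qquad(a>0,\ |b|\le a/2),
\end{gathered}
\end{equation}
where $c_1,c_2>0$ depend only on $p$. In $\R^6$ put
\[
r_1=e_1-e_3,\qquad r_2=e_2-e_3,\qquad r_4=e_4-e_6,\qquad r_5=e_5-e_6 .
\]
Let $U=\operatorname{span}\{r_1,r_2\}$ and $W=\operatorname{span}\{r_4,r_5\}$. Write $t=t_U+t_W$ for $t\in U\oplus W$. Let $C$ be the set of $t\in U\oplus W$ with
\[
|t_1|,|t_2|,|t_4|,|t_5|\le2,\qquad t_1\ge0,\qquad t_4+t_5\ge0,\qquad t_4^2\le t_1(t_4+t_5).
\]
The last three conditions say that a symmetric $2\times2$ matrix depending linearly on $t$ is positive semidefinite. So $C$ is convex. It is computably compact, and it is computably overt because the rational points satisfying all inequalities strictly are dense in it.

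For $0\le\eps\le\frac14$ put $q^\eps=r_1+\eps r_4+(\eps^2-\eps)r_5$. If $u,v\ge0$ and $u+v\le\frac12$, then
\begin{equation}\label{eq:triangles}
q^\eps+ur_1+vr_2\in C\qquad\text{and}\qquad q^\eps+ur_4+vr_5\in C,
\end{equation}
the latter because $(\eps+u)^2\le\eps^2+u$. With $Q=[-1,1]^6$, define
\[
K=Q\times C,\qquad A=Q\times(C\cap U),\qquad B_\eps=Q\times\{q^\eps\}.
\]
By \eqref{eq:psi}, the mappings $(x,t)\mapsto(x,t_U)$ and $(x,t)\mapsto(x,q^\eps)$ are nonexpansive retractions of $K$ onto $A$ and $B_\eps$. Every point of $B_\eps$ is within $3\eps$ of $A$.

\begin{lemma}\label{lem:rigid}
There are $M,\beta,s_0>0$, depending only on $p$, with the following property. Let $0<\eps\le\frac14$, let $f\in\Ne(K)$ fix every point of $B_\eps$, and let $h(t)\in C$ be the second component of $f(0,t)$. Put $k(t)=h(q^\eps+t)-q^\eps$. Then
\[
|k_1(sr_1)-k_4(sr_4)|\le Ms^{1+\beta}\qquad\text{for all }s=2^{-n}\le s_0 .
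\]
\end{lemma}

\begin{proof}
Write $q=q^\eps$. All implied constants, and all requirements that $d$ be small, depend only on $p$.

\emph{Step 1.} We find $\beta>0$ such that, for small $d$ and $t,t'\in C-q$ with $\norm t_\infty,\norm{t'}_\infty\le d$,
\begin{equation}\label{eq:coord}
t_i=t_i'\quad\Longrightarrow\quad k_i(t)-k_i(t')=O(d^{1+\beta}).
\end{equation}
For $\norm x_\infty\le\frac12$ write $f(x,q+t)=(x+\gamma(x,t),\,q+H(x,t))$, so that $k(t)=H(0,t)$. Comparison with the fixed point $(x,q)$ gives $H(x,t)=O(d)$. Choose $\sigma\in\{-1,1\}^6$ with $\sigma_j\gamma_j\ge0$ for all $j$. Comparison with the fixed point $(x-\sigma/2,q)$ gives
\[
\sum_j\bigl(\tfrac12+|\gamma_j|\bigr)^p\le\sum_j\psi(\tfrac12,t_j)=6\cdot2^{-p}+O(d^2).
\]
Hence $\gamma(x,t)=O(d^2)$.

Now let $t_i=t'_i$. We compare the images of $(x,q+t')$ and $(0,q+t)$ for a suitable $x$, and put $\theta=H_i(x,t')-H_i(0,t)=O(d)$. If $p>2$, take $x=\sqrt d\,e_i$. Keeping only the $i$-th term in the distance between the images, we obtain
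\[
\psi\bigl(\sqrt d+O(d^2),\theta\bigr)\le d^{p/2}+O(d^p).
\]
By \eqref{eq:psi}, this implies $\theta^2=O(d^{5/2}+d^{1+p/2})$. If $p<2$, take $x=\frac12\sum_{j\ne i}e_j$. Then
\[
|\theta|^p+5\bigl(\tfrac12-O(d^2)\bigr)^p\le5\cdot2^{-p}+O(d^2),
\]
so $\theta=O(d^{2/p})$. In both cases $\theta=O(d^{1+\beta})$, with $\beta=\frac14\min\{1,p-2\}$ or $\beta=2/p-1$, respectively. The same estimate, with the same $x$, holds with $t'$ in place of $t$. Subtracting the two proves \eqref{eq:coord}.

\emph{Step 2.} Write $\approx$ for equality up to $O(d^{1+\beta})$, and put $\alpha(u)=k_1(ur_1)$. Let $u,v\ge0$ and $u+v\le d$. The points used below lie in $C-q$ by \eqref{eq:triangles}. We have $k(0)=0$ and $k_1+k_2+k_3=0$. By \eqref{eq:coord}, $k_2(ur_1)\approx0$, and so $k_3(ur_1)\approx-\alpha(u)$. Applying \eqref{eq:coord} to each of the first three coordinates of $k(ur_1+vr_2)$ now gives
\[
\alpha(u)+k_2(vr_2)-\alpha(u+v)\approx0 .
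\]
The case $u=0$ shows that $k_2(vr_2)\approx\alpha(v)$. Thus $\alpha(2s)=2\alpha(s)+O(s^{1+\beta})$. Divide by $2s$ and sum over dyadic scales. The same reasoning applies in $W$, and we obtain real numbers $a,b$ such that
\begin{equation}\label{eq:slopes}
k_1(sr_1)=as+O(s^{1+\beta}),\qquad k_4(sr_4)=bs+O(s^{1+\beta})
\end{equation}
for all small $s=2^{-n}$.

\emph{Step 3.} It remains to show that $a=b$. At $q$, only the quadratic inequality defining $C$ is an equality. Its linearisation is
\[
\ell(t)=\eps^2t_1+(1-2\eps)t_4+t_5 .
\]
So $\ell\ge0$ on $C-q$. Moreover, for each $t$ in $\Pi=\{t\in U\oplus W\mid\ell(t)>0\}$, we have $2^{-n}t\in C-q$ for large $n$. The mappings $t\mapsto2^nk(2^{-n}t)$ are uniformly Lipschitz and vanish at $0$. A subsequence therefore converges on $\Pi\cup\{0\}$ to a Lipschitz mapping $k^*$ with $\ell\circ k^*\ge0$.

Since $\eps>0$, the functional $\ell$ is nonzero on both $U$ and $W$. Hence $\Pi$ projects onto all of $U$ and onto all of $W$. By \eqref{eq:coord}, there are continuous functions $\alpha_i\colon\R\to\R$ with $\alpha_i(0)=0$ and $k_i^*(t)=\alpha_i(t_i)$. They satisfy
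\[
\alpha_1(u)+\alpha_2(v)+\alpha_3(-u-v)=0\qquad(u,v\in\R).
\]
Setting $u=0$ or $v=0$ shows that $\alpha_1(u)=\alpha_2(u)=-\alpha_3(-u)$. This function is then additive, hence linear. The same holds for $\alpha_4,\alpha_5,\alpha_6$. As $r_1,r_4\in\Pi$, we conclude from \eqref{eq:slopes} that $k^*(t)=at_U+bt_W$. Thus $a\ell(t_U)+b\ell(t_W)\ge0$ whenever $\ell(t_U)+\ell(t_W)>0$. The numbers $\ell(t_U)$ and $\ell(t_W)$ can be prescribed independently, so $a=b$.
\end{proof}

\begin{lemma}\label{lem:Phi}
There are a computable function $\Phi\colon\Ne(K)\to\R$ and a rational $\eps_0\in(0,\frac14]$ such that:
\begin{enumerate}
\item if $B_\eps\subseteq\Fix(f)$ for some $0<\eps\le\eps_0$, then $\Phi(\bar f^{\,m})\le\frac12$ for all $m$;
\item if $\Fix(f)=A$, then $\Phi(\bar f^{\,m})>\frac12$ for some $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s=2^{-n}\le\min\{s_0,\frac12\}$ with $Ms^\beta\le\frac14$. For $f\in\Ne(K)$, let $h(t)$ again be the second component of $f(0,t)$, and put
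\[
\Phi_\eps(f)=\frac{h_1(q^\eps+sr_1)-h_1(q^\eps)}s-\frac{h_4(q^\eps+sr_4)-h_4(q^\eps)}s .
\]
As $h$ is nonexpansive, there is $\eps_0$ with $|\Phi_\eps(f)-\Phi_0(f)|\le\frac14$ for all $f$ and all $\eps\le\eps_0$. Put $\Phi=\Phi_0$. Claim (i) follows by applying Lemma \ref{lem:rigid} to $\bar f^{\,m}$.

In (ii), the iterates converge to a retraction $R$ onto $A$, by Fact \ref{fact:classical}(ii). This retraction fixes $(0,q^0)$ and $(0,q^0+sr_1)$, and its function $h_4$ vanishes identically. Hence $\Phi(R)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
(i) Use the names from Fact \ref{fact:comp}(ii). Every finite prefix of a name of $A$ extends to a name of $B_\eps$ for all small $\eps>0$. A continuous realiser would therefore produce a mapping $f$ with $\Fix(f)=A$ which is a pointwise limit of mappings as in Lemma \ref{lem:Phi}(i). Then $\Phi(\bar f^{\,m})\le\frac12$ for all $m$, contrary to Lemma \ref{lem:Phi}(ii).

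(ii) Identify $\ell^p$ with the $\ell^p$-sum of countably many copies of $X$. The set $K_\infty=\prod_n2^{-n}K$ is a computably compact domain. We use its $n$-th factor to defeat the $n$-th program.

The construction proceeds in stages, and each index $n$ \emph{acts} at most once. If it acts at stage $j$, put $\delta_n=2^{-j}\eps_0$ and $A_n=B_{\delta_n}$. If it never acts, put $\delta_n=0$ and $A_n=A$. Let
\[
A_\infty=\prod_n2^{-n}A_n,\qquad a=\bigl(2^{-n}(0,q^{\delta_n})\bigr)_n\in A_\infty .
\]
After stage $j$, every $\delta_n$ is known to within $2^{-j}$. So we can write down a name of $a$ as the construction proceeds.

Let $\iota_n(z)$ be the point $a$ with its $n$-th block replaced by $2^{-n}z$. Let $\pi_n$ be $2^n$ times the projection onto the $n$-th block. If program $n$ computes some $f_n\in\Ne(K_\infty)$, then $u_n=\pi_n\circ f_n\circ\iota_n$ belongs to $\Ne(K)$. Uniformly in $n$, there is a procedure which in this case, given a name of $a$, accepts if and only if $\Phi(\bar u_n^{\,m})>\frac12$ for some $m$. At stage $j$, for every $n\le j$ that has not acted, run this procedure for $j$ steps on the part of the name of $a$ written so far. Let $n$ act if it accepts. Thus $n$ acts if and only if its procedure accepts the completed name.

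The set $A_\infty$ is a product of nonexpansive retracts, so it is a nonexpansive retract of $K_\infty$. It is also co-semi-decidable. Indeed, $z\notin A_n$ if and only if either $n$ acts and $z\notin B_{\delta_n}$, or $n$ has not acted by some stage $j$ with $\dist(z,A)>3\cdot2^{-j}$.

Suppose that program $n$ computes $f_n\in\Ne(K_\infty)$ with $\Fix(f_n)=A_\infty$. Then $u_n$ fixes $A_n$. Conversely, if $u_n(z)=z$, then $f_n(\iota_n(z))$ has the same $n$-th block as $\iota_n(z)$ and is no farther from $a$. Its other blocks must then agree with those of $a$. So $\iota_n(z)$ is fixed by $f_n$, and $z\in A_n$. Hence $\Fix(u_n)=A_n$.

If $n$ never acts, its procedure accepts by Lemma \ref{lem:Phi}(ii). If $n$ acts, its procedure cannot accept by Lemma \ref{lem:Phi}(i). Both cases are contradictory.
\end{proof}

\section{Further Results and Possible Generalisations}

Theorem \ref{thm:stability} does not require compactness. Nevertheless, compactness cannot be omitted from Theorem \ref{thm:retract}, even under Opial's condition and for norms arbitrarily close to a Hilbert norm.

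\begin{proposition}
There is a domain $K$ in a space with elliptic norm such that $K$ satisfies Opial's condition, but $\Fix^{-1}\colon\Ret(K)\rightrightarrows\Ne(K)$ has no continuous realiser.
\end{proposition}

\begin{proof}
On $\R^2\times\ell^2$, with Hilbert norm $|\cdot|$, put
\[
\norm{(x,y)}^2=|x|^2+|y|^2+\delta\,\frac{x_1x_2|y|^2}{|x|^2+|y|^2}.
\]
The fraction is even and homogeneous of degree two, and its second derivative is bounded away from the origin by a single constant. For small rational $\delta>0$, the formula therefore defines an elliptic norm. The dual norm is computable, as its evaluation reduces to dimension three. Let $K$ be the unit ball of $|\cdot|$.

Let $(w_n)_n$ be weakly null. Along any subsequence on which $|w_n|$ converges, $z\mapsto\lim_n\norm{w_n-z}^2$ is an even, strongly convex function. Its only minimiser is $0$, and Opial's condition follows.

Let $e_1,e_2$ and $(b_n)_n$ be the unit vectors of the two factors. Since $\norm{(x,y)}\ge|x_1|$, the segment $A=[-\frac12,\frac12]e_1$ is a nonexpansive retract of $K$. The points $a_n=\frac12(e_1+b_n)$ converge weakly to a point of $A$. By Fact \ref{fact:comp}(ii), every prefix of a name of $A$ extends to a name of $\{a_n\}$ for large $n$. A continuous realiser would thus give $f_n\to f$ pointwise, with $f_n(a_n)=a_n$ and $\Fix(f)=A$. The function $h(z)=\lim_n\norm{z-a_n}^2$ would then satisfy $h\circ f\le h$.

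For small $s>0$, consider the set
\[
\bigl\{w\in K\bigm|h(w)\le h(se_2),\ \norm{w+\tfrac12e_1}\le\norm{se_2+\tfrac12e_1}\bigr\}.
\]
It is nonempty, closed, convex and invariant under $f$, so it contains a fixed point $te_1$. The second inequality gives $t\le s^2$. The first then gives
\[
\tfrac12-s^2\le h(te_1)\le h(se_2)=\tfrac12+s^2-\frac{\delta s}{4+8s^2},
\]
which is false for small $s$.
\end{proof}

Our last result concerns the problem $\Proj_K$ of finding the fixed point of $f$ nearest to a given point. Neumann bounded it by $\lim\circ\lim$ in general, and by $\lim$ in uniformly smooth spaces \cite[Proposition 3.8, Theorem 6.10]{N}. Smoothness is not needed for the better bound.

\begin{theorem}
Let $K$ be a nonempty, bounded, convex, co-semi-decidable and computably overt subset of any uniformly convex computable Banach space. Then $\Proj_K\le_W\lim$.
\end{theorem}

\begin{proof}
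The proof of \cite[Theorem 6.10]{N} uses parallel instances of $\lim$ to obtain a modulus of convexity and approximations to $\dist(\cdot,\Fix(f))$ from below and from above. It then computes the projection from these data. Smoothness enters only in the approximation from above, which we replace as follows.

Use $\lim$ to decide, for all $i$ and $k$, whether $\norm{f^n(z_i)-z_i}\le2^{-k}$ for every $n$. If so, the set
\[
\bigl\{z\in K\bigm|\limsup_n\norm{z-f^n(z_i)}\le2^{-k}\bigr\}
\]
is closed, convex and invariant under $f$, and contains $z_i$. By Theorem \ref{thm:classical} it contains a fixed point, which lies within $2^{1-k}$ of $z_i$. Conversely, the pair $(i,k)$ passes the test whenever $z_i$ is within $2^{-k-1}$ of a fixed point. Hence $\dist(x,\Fix(f))$ is the infimum of $\norm{x-z_i}+2^{1-k}$ over the pairs that pass.
\end{proof}

Theorems \ref{thm:opial} and \ref{thm:convex} give necessary and sufficient conditions. For retracts we have a sufficient condition and counterexamples, but no complete classification. In particular, we do not know whether the computable dense sequence in Theorem \ref{thm:retract} is needed for infinite dimensional compact domains. Nor do we know whether the non-uniform failure in Theorem \ref{thm:lp}(ii) can occur in finite dimension.

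\begin{thebibliography}{99}

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss. \emph{Geometric Nonlinear Functional Analysis, Vol.~1}. American Mathematical Society, 2000.

\bibitem{BGP} V.~Brattka, G.~Gherardi, and A.~Pauly. Weihrauch complexity in computable analysis. In \emph{Handbook of Computability and Complexity in Analysis}, pages 367--417. Springer, 2021.

\bibitem{Browder} F.~E. Browder. Nonexpansive nonlinear operators in a Banach space. \emph{Proc. Nat. Acad. Sci. USA}, 54:1041--1044, 1965.

\bibitem{Bruck} R.~E. Bruck. Properties of fixed-point sets of nonexpansive mappings in Banach spaces. \emph{Trans. Amer. Math. Soc.}, 179:251--262, 1973.

\bibitem{BruckHilbert} R.~E. Bruck. A characterization of Hilbert space. \emph{Proc. Amer. Math. Soc.}, 43:173--175, 1974.

\bibitem{EN} R.~Esp\'inola and A.~Nicolae. Continuous selections of Lipschitz extensions in metric spaces. arXiv:1502.06842, 2015.

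\bibitem{Goehde} D.~G\"ohde. Zum Prinzip der kontraktiven Abbildung. \emph{Math. Nachr.}, 30:251--258, 1965.

\bibitem{Kak} S.~Kakutani. Some characterizations of Euclidean space. \emph{Japan. J. Math.}, 16:93--97, 1939.

\bibitem{Karlovitz} L.~A. Karlovitz. The construction and application of contractive retractions in 2-dimensional normed linear spaces. \emph{Indiana Univ. Math. J.}, 22:473--481, 1972.

\bibitem{KP} T.~Kihara and A.~Pauly. Convex choice, finite choice and sorting. arXiv:1905.03190, 2019.

\bibitem{Kirk} W.~A. Kirk. A fixed point theorem for mappings which do not increase distances. \emph{Amer. Math. Monthly}, 72:1004--1006, 1965.

\bibitem{Kopecka} E.~Kopeck\'a. Bootstrapping Kirszbraun's extension theorem. \emph{Fund. Math.}, 217:13--19, 2012.

\bibitem{Kras} M.~A. Krasnoselski. Two remarks on the method of successive approximations. \emph{Uspekhi Mat. Nauk}, 10:123--127, 1955.

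\bibitem{LRP} S.~Le~Roux and A.~Pauly. Finite choice, convex choice and finding roots. \emph{Log. Methods Comput. Sci.}, 11(4), 2015. arXiv:1302.0380.

\bibitem{Lind} J.~Lindenstrauss. On nonlinear projections in Banach spaces. \emph{Michigan Math. J.}, 11:263--287, 1964.

\bibitem{N} E.~Neumann. Computational problems in metric fixed point theory and their Weihrauch degrees. \emph{Log. Methods Comput. Sci.}, 11(4:20):1--44, 2015. arXiv:1506.05127.

\bibitem{Opial} Z.~Opial. Weak convergence of the sequence of successive approximations for nonexpansive mappings. \emph{Bull. Amer. Math. Soc.}, 73:591--597, 1967.

\bibitem{ST} S.~Solimini and C.~Tintarev. Concentration analysis in Banach spaces. \emph{Commun. Contemp. Math.}, 18(3), 2016.

\end{thebibliography}
\end{document}
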